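\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\CC}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sat}{\mathfrak S}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\eps}{\epsilon}
\newcommand{\fl}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\br}[1]{\langle #1 \rangle}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\demo}{\noindent {\sc Proof.}\;}

\begin{document}
\title[saturation sequence]{The exact saturation sequence of the rational normal curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parbox{11.8cm}{\small
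{\sc Abstract:} The quadratic covariants of a binary $d$-ic filter the ideal of the rational normal curve by subideals $J_2\subseteq J_4\subseteq\cdots$. The saturation sequence records the degree from which each of them agrees with the next. We determine this sequence. In particular, the satiety of $J_2$, which was known to lie between roughly $\sqrt{d/2}$ and $d+2$, is shown for all $d\ge18$ to be $\fl{d/4}+2$ if $d\equiv1\pmod 4$, and $\fl{d/4}+3$ otherwise. Chipalkatti's three conjectures about the sequence follow.}

\section{Introduction}

\subsection{}
A binary form of order $d$ is a power of a linear form exactly when its Hessian vanishes. The coefficients of the Hessian cut out the rational normal curve $C\subseteq\PP^d$ as a scheme, but they generate its ideal only in large degrees. In this paper we find the degree from which they do so, and we solve the same problem for the ideals obtained by adjoining the higher quadratic covariants one at a time. The results are stated in \S\ref{results}.

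The questions are unaffected by field extension, so we work over $\CC$. For transvectants and the Clebsch--Gordan series we refer to \cite{GY}.

\subsection{The saturation sequence}
Let $d\ge4$, let $R=\CC[a_0,\dots,a_d]$, and let $\F=\sum\binom di a_i\,x_1^{d-i}x_2^i$. Write $J_{2q}\subseteq R$ for the ideal generated by the coefficients of the transvectants
\[ (\F,\F)_2,\ (\F,\F)_4,\ \dots,\ (\F,\F)_{2q}. \]
For $q=\fl{d/2}$ this is the ideal $I_C$ of the curve. Following Chipalkatti \cite{Ch}, for $1\le q<\fl{d/2}$ let $\alpha_q$ be the least degree from which $J_{2q}$ and $J_{2q+2}$ coincide. Then $(\alpha_1,\alpha_2,\dots)$ is the {\bf saturation sequence} of $d$. The {\sl satiety} of $J_{2q}$ is the least degree from which it coincides with $I_C$, namely $\max_{i\ge q}\alpha_i$. The satiety of $J_2$ is denoted by $\Sat(d)$.

\subsection{}
The main theorem of \cite{Ch} is the estimate
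\[ \frac1{d-2}\sqrt{\frac{(d-1)(d^2-2)}2}\ \le\ \Sat(d)\ \le\ d+2 . \]
That paper also tabulates the sequence for $d\le20$, and shows for each $s\le8$ that the last $s$ terms equal $3$ when $d$ is large. Ein, H\`a and Lazarsfeld \cite[Theorem A]{EHL} later bounded the satiety of any ideal defining a smooth variety. For $J_2$ their bound is again $d+2$, and we know of no better one in the literature.

\subsection{A summary of results}\label{results}

\begin{Theorem}\label{thm.main}\sl
For $d\ge18$,
\[ \Sat(d)=\alpha_1=\begin{cases}\fl{d/4}+2&\text{if $d\equiv1\pmod4$,}\\ \fl{d/4}+3&\text{otherwise.}\end{cases} \]
\end{Theorem}

The proof is given in \S\ref{sec.hessian}. The smaller values of $d$ are covered by the table in \cite{Ch}. It shows that the same formula holds, except that $\Sat(4)=3$, $\Sat(6)=\Sat(9)=5$ and $\Sat(12)=\Sat(14)=\Sat(17)=7$. Thus the threshold $18$ cannot be lowered.

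The next two theorems are proved in \S\ref{sec.bounds}.

\begin{Theorem}\label{thm.inter}\sl
For $1\le q<\fl{d/2}$,
\[ \fl{\frac d{2q+2}}+2\ \le\ \alpha_q\ \le\ \fl{\frac d{2q}}+2 . \]
\end{Theorem}

\begin{Theorem}\label{thm.higher}\sl
For $2\le q<\fl{d/2}$,
\[ \alpha_q=\fl{\frac d{2q+2}}+\begin{cases}3&\text{if $d-6q\in\{0,2,3,4,5\}$ or $(q,d)=(2,28)$,}\\ 2&\text{otherwise.}\end{cases} \]
\end{Theorem}

The proofs use no machine calculation, and the formulae agree with all the entries of the table in \cite{Ch} to which they apply.

\begin{Example}\rm
For $d=40$ the earlier estimate reads $5\le\Sat(40)\le42$. The saturation sequence is in fact $13,8,7,6,5,5,4,4,4$, followed by ten $3$s.
\end{Example}

We deduce Conjectures 1.5, 1.6 and 4.1 of \cite{Ch}, the last with the optimal threshold suggested there.

\begin{Corollary}\sl
\begin{enumerate}
\item[(i)] The saturation sequence is non-increasing.
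\item[(ii)] If $d\ge6$, then $\alpha_1>\alpha_2$.
\item[(iii)] Let $s\ge3$. The last $s$ terms are all equal to $3$ whenever $d\ge4s-2$, but not when $d=4s-3$.
\end{enumerate}
\end{Corollary}
\demo Part (i) follows from Theorem \ref{thm.inter}. For $d\ge18$ we have $\alpha_1\ge(d+7)/4>d/6+3\ge\alpha_2$, and the table in \cite{Ch} gives the rest of (ii). For (iii), put $q=\fl{d/2}-s$. If $d\ge4s-2$, then $q\ge2$ and $d\le4q+3$, so $\alpha_q=3$, and likewise for the later terms. If $d=4s-3$, then $d=4q+5$, so $\alpha_q\ge4$. \qed

\subsection{}
We regard the dual of $R/J_{2q}$ as a space of symmetric polynomials, and restrict these to diagonals. This technique goes back to Feigin and Stoyanovsky \cite{FS}. In physical terms, our polynomials are the zero modes of a sum of Haldane pseudopotentials \cite{Ha} from which the contact term is omitted. The lower bound in Theorem \ref{thm.inter} comes from Laughlin's polynomial \cite{La}. The one in Theorem \ref{thm.main} uses the idea of Moore and Read \cite{MR} of producing such polynomials as correlation functions. For an analogous problem about antisymmetric polynomials, Jolicoeur \cite[\S IV]{Jo} observed numerically, in small cases, the counterpart of the pattern established in Propositions \ref{prop.exist} and \ref{prop.upper}.

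\section{Symmetric polynomials}

\subsection{}
Let $S_a$ be the irreducible $SL_2$-module of polynomials of degree $\le a$ in one variable. We write $[x]_i=x(x-1)\cdots(x-i+1)$, and $y^{\times n}$ for the list $y,\dots,y$ of length $n$. The Clebsch--Gordan series expresses any $G(y,z)\in S_a\otimes S_b$ uniquely as
\begin{equation}\label{CG}
G=\sum_{r=0}^{\min(a,b)}\ \sum_{i=0}^{b-r}\frac{[b-r]_i}{[a+b-2r]_i}\,\frac{(z-y)^{r+i}}{i!}\,G_r^{(i)}(y),
\end{equation}
with $G_r\in S_{a+b-2r}$. We call $G_r$ the $r$-th {\sl component} of $G$. Up to a nonzero constant, it is the $r$-th transvectant. Note that $(z-y)^r$ divides $G$ iff $G_0=\dots=G_{r-1}=0$.

Equating all the variables maps the top summand of $S_d^{\otimes m}$ isomorphically onto $S_{md}$. The element which corresponds to $g\in S_{md}$ is called the {\sl polar} of $g$.

A polynomial is {\sl primitive} if it is homogeneous and invariant under simultaneous translation of its variables. A nonzero primitive element of degree $E$ in $\bigotimes S_{p_i}$ generates a copy of $S_{\sum p_i-2E}$, and every submodule is generated by its primitive elements. Hence it is enough to check an equivariant linear condition on primitive elements.

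\subsection{}
Fix $q$, and put $f(z)=\F(1,z)$. The rule
\[ \Lambda\longmapsto F(z_1,\dots,z_m)=\Lambda(f(z_1)\cdots f(z_m)) \]
identifies $R_m^*$ with the space of symmetric polynomials of degree $\le d$ in each of $m$ variables. Let $Z_m$ be the annihilator of $(J_{2q})_m$. Then $F\in Z_m$ iff the components of index $1,\dots,2q+1$ of $F$ with respect to $(z_1,z_2)$ vanish (the odd ones vanish by symmetry). Equivalently, $F$ is congruent modulo $(z_1-z_2)^{2q+2}$ to the polar of $F(y,y,z_3,\dots)$ with respect to $y$. This condition is preserved when some of the variables are given fixed values.

The annihilator of $(I_C)_m$ consists of the polars. Call $F\in Z_m$ a {\bf witness} if $F\ne0$ and $F(y^{\times m})=0$. Thus
\[ (J_{2q})_m\ne(I_C)_m\iff Z_m\text{ contains a witness.} \]

\subsection{Two variables}\label{sec.two}
Let $K\in\Sym^2S_d$ be homogeneous of degree $E=2M+\delta$, where $\delta\in\{0,1\}$. Write
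\begin{equation}\label{kappa}
K=\sum_ik_i\,z^ix^{E-i}=\Big(\frac{z+x}2\Big)^\delta\sum_{j=0}^M\kappa_j\,(zx)^{M-j}\Big(\frac{z-x}2\Big)^{2j},
\end{equation}
so that $\kappa_0=K(1,1)$. Polars are killed by the operator $(z-x)\partial_z\partial_x+d(\partial_z-\partial_x)$. This gives the recurrence
\[ (j+1)(2d-2j-1)\,\kappa_{j+1}=2(M-j)(d-M-\delta-j)\,\kappa_j \]
for their coefficients. Therefore $K\in Z_2$ iff
\begin{equation}\label{phi}
\kappa_j=\phi_j\,\kappa_0\quad(j\le q),\qquad\text{where }\phi_j=\binom Mj\frac{[d-M-\delta]_j}{[d-\frac12]_j}.
\end{equation}
Note that $\phi_j>0$ for $j\le\min(M,d-M-\delta)$. The equation for $j=1$ can be written as
\begin{equation}\label{hess}
(2d-1)\sum_i(E-2i)^2\,k_i=E\,(2d-E)\sum_ik_i .
\end{equation}

\begin{Lemma}\label{lem.two}\sl
Suppose that $0\ne K\in Z_2$ is divisible by $(zx)^e$, where $e\ge1$ and $d\ge e+2q$. Then $E\ge2e+2q$. If equality holds, then $k_e\ne0$ and $k_{e+1}/k_e>-2q$.
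\end{Lemma}
\demo We have $\kappa_j=0$ for $j>M-e$. Assume $M-e\le q$. Then $\kappa_0\ne0$ by (\ref{phi}). If $M-e<q$, then $\phi_{M-e+1}>0$, which contradicts (\ref{phi}). If $E=2e+2q$, then $k_e=4^{-q}\phi_q\kappa_0\neq0$ and $k_{e+1}/k_e=4\phi_{q-1}/\phi_q-2q$. \qed

\section{Gaps}

\subsection{}
Say that $r\ge1$ is a {\bf gap for $n$} if the $r$-th component of $F(y^{\times n},z)$ vanishes for all $F\in Z_{n+1}$. In other words, the coefficients of $(\F^n,\F)_r$ lie in $J_{2q}$. Every $r>d$ is a gap. Define
\[ \eps_1=2q+2,\qquad\eps_2=6q,\qquad\eps_{n+1}=2\eps_n-2\quad(n\ge2), \]
with the one exception that $\eps_3=12$ if $q=1$. For $q=1$ the sequence is thus $4,6,12,22,42,\dots$

\begin{Proposition}\label{prop.gaps}\sl
\begin{enumerate}
\item[(i)] Every $r$ with $1\le r<\eps_n$ is a gap for $n$.
\item[(ii)] If $6q\le r\le d$, then $r$ is a gap for $2$ iff $r=6q+1$.
\item[(iii)] If $q=1$, then $13$ is a gap for $3$.
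\end{enumerate}
\end{Proposition}

\subsection{}\label{sec.setup}
The following notation will be used repeatedly. Let $F\in Z_{n+2}$ be primitive of degree $E$, and write
\[ F(y^{\times(n+1)},x)=c\,(x-y)^E,\qquad K(z,x)=F(0^{\times n},z,x), \]
\[ \rho_i=\frac{[d]_i}{[(n+1)d]_i},\qquad\tau_i=(-1)^i\binom Ei\rho_i . \]
Apply (\ref{CG}) to $F(y^{\times n},z,x)$ in the variables $y,z$. If $1,\dots,e-1$ are gaps for $n$, then
\begin{equation}\label{low}
k_i=k_{E-i}=c\,\tau_i\qquad(i<e).
\end{equation}
If moreover $e<d$ and $e+1$ is a gap for $n$, then
\begin{equation}\label{next}
k_{e+1}-c\,\tau_{e+1}=-\frac{(d-e)(E-e)}{(n+1)d-2e}\,(k_e-c\,\tau_e).
\end{equation}
If $n=2$ and $E$ is odd, then $K(1,1)=0$, because $F(y,y,z,z)$ is symmetric in $y,z$. Finally, if an integer $E\ge1$ is not a gap for $n+1$, then $E\le d$ and there is such an $F$ with $c=1$.

\subsection{Proof of Proposition \ref{prop.gaps}}
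Part (i) holds for $n=1$ by definition.

\medskip\noindent{\bf Step 1.} {\sl If $1,\dots,e-1$ are gaps for $n$, then $1,\dots,2e-3$ are gaps for $n+1$.}

Suppose that $1\le E\le\min(d,2e-3)$ and $c=1$. Put $i=\fl{E/2}+1$. Then $E-i<i<e$, so (\ref{low}) gives $\rho_i=\rho_{E-i}$. But $\rho_0>\rho_1>\dots>\rho_d$.

It now remains to treat $n=2$, and also $n=3$ when $q=1$.

\medskip\noindent{\bf Step 2: $n=2$.}
Let $E=2M+\delta\le d$. The ring of translation-invariant symmetric polynomials in three variables is generated by a quadratic and a cubic. At $(z,x,0)$, these two and the discriminant are proportional to
\[ zx\,(1+4t),\qquad(z+x)\,zx\,(1-8t),\qquad(zx)^3\,t, \]
where $t=(z-x)^2/4zx$. Hence the primitive symmetric $F$ of degree $E$ correspond, via $K=F(z,x,0)$, to the expressions
\begin{equation}\label{cubic}
\sum_j\kappa_j\,t^j=(1-8t)^\delta\sum_{3j\le M-\delta}c_j\,t^j(1+4t)^{M-\delta-3j}.
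\end{equation}
The integer $E$ fails to be a gap iff we can arrange that $\kappa_j=\phi_j$ for $j\le q$. If $E=6q$ or $E\ge6q+2$, then $M-\delta\ge3q$, and we can solve successively for $c_0,\dots,c_q$.

Otherwise $g=3q-1-M+\delta\ge0$, and only indices $j<q$ occur on the right of (\ref{cubic}). Multiply (\ref{cubic}) by $(1+4t)^g(1-8t)^{1-\delta}$ and take the coefficient of $t^q$. For $l\ge1$, the coefficient of $t^l$ in $(1-8t)(1+4t)^{3l-1}$ is zero. So if $E$ is not a gap, then
\begin{equation}\label{obst}
\sum_{i}\binom gi\,4^i\,\big(\phi_{q-i}-8(1-\delta)\,\phi_{q-i-1}\big)=0,
\end{equation}
where $\phi_j=0$ for $j<0$. By Step 1 we may assume $E\ge4q+2$, so that $\phi_0,\dots,\phi_q>0$. A gap remains a gap when $q$ increases, so by induction on $q$ we may also assume $E\ge6q-6$.

If $\delta=1$, then the sum in (\ref{obst}) is positive. If $\delta=0$, then $g\le\min(2,q-2)$, and for $q-g\le j\le q$ we have
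\[ \frac{\phi_j}{\phi_{j-1}}<\frac{M-j+1}j\le\frac{2q}{q-g}\le4 . \]
So the sum is negative. In either case $E$ is a gap.

\medskip\noindent{\bf Step 3: $n=3$, $q=1$.}
We use \S\ref{sec.setup} for $F\in Z_4$, with $e=6$ and $c=1$. We must exclude $E=10,11,13$. For $E=10$, equation (\ref{next}) becomes
\[ \rho_3-\rho_7=\frac{7(d-6)}{3(d-4)}\,(\rho_4-\rho_6). \]
This is false, since $\rho_3\ge3\rho_4$ and $\rho_7<\rho_6$. For $E=11,13$ we have $\sum k_i=0$, and hence $\sum(E-2i)^2k_i=0$ by (\ref{hess}). These force the vanishing of
\begin{align*}
\sum_{i=0}^5\tau_i&=-\frac{20\,(d-4)(d-5)(2d-5)}{3\,(3d-1)(3d-2)(3d-4)}&&(E=11),\\
\sum_{i=0}^5\binom{7-i}2\tau_i&=\frac{8\,(d+3)(d-5)(3d-14)}{3\,(3d-1)(3d-2)(3d-4)}&&(E=13).
\end{align*}
Neither expression is zero for $d\ge E$. \qed

\subsection{}
We will need two supplements to the proposition.

\begin{Lemma}\label{lem.pair}\sl
Assume $d\ge\eps_n+2q$, and let $F\in Z_{n+2}$ vanish whenever $n+1$ variables coincide. Then $F(y^{\times n},z,x)$ has multiplicity at least $2\eps_n+2q$ along $y=z=x$. The multiplicity is strictly larger if $(q,n)$ is $(1,2)$, $(1,3)$ or $(2,2)$, and $d$ is at least $12$, $20$ or $24$ respectively.
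\end{Lemma}
\demo We may take $F$ primitive with $K\neq0$. Here $c=0$, so $K$ is divisible by $(zx)^e$ for $e=\eps_n$, and Lemma \ref{lem.two} applies. In the three listed cases $e+1$ is a gap for $n$. If $E=2e+2q$, then (\ref{next}) gives
\[ \frac{k_{e+1}}{k_e}=-\frac{(d-e)(e+2q)}{(n+1)d-2e}\le-2q, \]
contrary to Lemma \ref{lem.two}. \qed

\begin{Lemma}\label{lem.small}\sl
If $q\ge2$, $12q-2\le d\le10q+9$ and $(q,d)\ne(2,28)$, then $d$ is a gap for $3$. If $q=1$ and $d\in\{22,23,25\}$, then $d$ is a gap for $4$.
\end{Lemma}
This concerns finitely many pairs $(q,d)$. The proof is postponed to \S\ref{sec.small}.

\section{Bounds on $\alpha_q$}\label{sec.bounds}

\subsection{The type of a witness}\label{sec.type}
Let $F\in Z_m$ be a witness. Choose $n_1,n_2,\dots$ successively, each as large as possible subject to
\[ F_{[i]}=F(y_1^{\times n_1},\dots,y_i^{\times n_i},z,z',\dots)\ne0 . \]
This gives a partition $n_1\ge\dots\ge n_k$ of $m$ with $k\ge2$, called the {\sl type} of $F$.

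As a function of $z,z',\dots$, the polynomial $F_{[i-1]}$ vanishes whenever $n_i+1$ variables coincide. By Proposition \ref{prop.gaps}, for $i<k$ the polynomial $F_{[i]}$ is therefore divisible by $(z-y_i)^{\eps_{n_i}}$. All these factors divide $F_{[k-1]}$, and hence
\begin{equation}\label{peel}
d\ \ge\ \deg_{z_1}F\ \ge\ \sum_{i<k}\eps_{n_i}.
\end{equation}

\medskip\noindent{\sc Proof of Theorem \ref{thm.inter}.}
By induction, $\eps_n\ge2q(2n-1)$. Since $n_1\ge n_k$, it follows from (\ref{peel}) that $d\ge2q(m-1)$. So the satiety of $J_{2q}$, and with it $\alpha_q$, is at most $\fl{d/2q}+2$.

Now let $m=\fl{d/(2q+2)}+1$. The polynomial $\prod_{i<j}(z_i-z_j)^{2q+2}$ has degree $\le d$ in each variable. It annihilates $(J_{2q})_m$ but not $(J_{2q+2})_m$, so $\alpha_q>m$. \qed

\medskip

In particular the sequence is non-increasing. Thus $\alpha_q$ is the satiety of $J_{2q}$, and {\sl $\alpha_q-1$ is the largest $m$ for which $Z_m$ contains a witness}.

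\begin{Lemma}\label{lem.blocks}\sl
Suppose there is a witness of type $(n,n')$ with $n'\ge2$, and put $D=d-\eps_n$. Assume that $D\le2q$ if $n'=2$, and that $D\le4q$ if $n'\ge3$. Then $d$ is not a gap for $n$.
\end{Lemma}
\demo By (\ref{peel}), no witness in $Z_{n'}$ has degree $\le D+1$ in each variable. Let $W\subseteq Z_{n'}$ be the subspace of elements of degree $\le D$ in each variable. It is graded and stable under $\sum\partial_{z_i}$, and restriction to the small diagonal is injective on it.

If $W$ had a nonzero homogeneous element of degree $>D$, then it would have one restricting to $y^{D+1}$. The polar of $y^{D+1}$ involves $z_1^{D+1}$, so subtracting it would leave a forbidden witness. Hence each element of $W$ has total degree $\le D$. The same subtraction now shows that it is a polar.

Let $F$ be the given witness, and $G=F(y^{\times n},z_1,\dots,z_{n'})$. Since $G$ is divisible by $\prod(z_i-y)^{\eps_n}$, the coefficient of $y^{nd}$ in $G$ lies in $W$. The same holds for all $SL_2$-translates of $F$. Hence $G$ is the polar, with respect to $z$, of $H=F(y^{\times n},z^{\times n'})$.

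Take the $d$-th component of $G$ in $(y,z_1)$, and then equate $z_2,\dots,z_{n'}$. Up to a nonzero constant the result is $\Omega^dH$, where $\Omega$ is Cayley's operator. (It suffices to check this when $H$ is a product of powers of two linear forms.) The kernel of $\Omega^d$ consists of the summands of index $<d$. But $H$ is nonzero and divisible by $(z-y)^{2\eps_n}$, and $2\eps_n\ge d$. So $\Omega^dH\ne0$. \qed

\subsection{Proof of Theorem \ref{thm.higher}: the upper bound}
Let $q\ge2$, and let $F\in Z_m$ be a witness with $d<(2q+2)(m-1)$. We will show that
\begin{equation}\label{exc}
m=4,\ \ d-6q\in\{0,2,3,4,5\},\quad\text{or}\quad m=6,\ \ (q,d)=(2,28).
\end{equation}
Put $\xi_n=\eps_n-(2q+2)n$. Then $\xi_1=0$, $\xi_2=2q-4$, $\xi_3=6q-8$, and $\xi_n\ge(2q+2)(n-1)$ for $n\ge4$. By (\ref{peel}),
\begin{equation}\label{excess}
\sum_{i<k}\xi_{n_i}<(2q+2)(n_k-1).
\end{equation}
So all parts of the type are $2$ or $3$.

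\medskip\noindent{\bf Case $k\ge3$.}
Now $d\ge\eps_{n_1}+6q$, so Lemma \ref{lem.pair} applies. If we put $z'=z$ in $F_{[k-1]}$, the result is nonzero and divisible by $\prod_{i<k}(z-y_i)^{2\eps_{n_i}+2q}$. Its degree in $z$ is at most $2d$. Hence (\ref{excess}) remains true with $\xi_{n_i}+q$ in place of $\xi_{n_i}$.

This leaves only $q=2$, type $(2,2,2)$ and $d\in\{28,29\}$. In that case $F(y,y,z,z,\dots)$ is divisible by $(z-y)^{29}$ by Lemma \ref{lem.pair}, and so by $(z-y)^{30}$ by symmetry. Then $2d\ge60$, a contradiction.

\medskip\noindent{\bf Case $k=2$.}
Type $(2,2)$ requires $6q\le d\le6q+5$. Type $(3,2)$ requires $q=2$ and $d\in\{22,23\}$. Type $(3,3)$ requires $12q-2\le d\le10q+9$. Lemma \ref{lem.blocks}, combined with Proposition \ref{prop.gaps}(ii) and Lemma \ref{lem.small}, reduces these possibilities to (\ref{exc}).

\medskip

In both cases of (\ref{exc}) we have $m=\fl{d/(2q+2)}+2$. To finish the proof of the theorem, it remains to produce witnesses in these cases.

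\subsection{The exceptional witnesses}
Suppose that $d-6q\in\{0,2,3,4,5\}$. Then $d$ is not a gap for $2$, so $Z_3$ contains a copy of $S_d$, and $S_d\otimes Z_3$ contains a nonzero invariant $F$. The invariants in $S_d^{\otimes4}$ are polynomials in $(z_1-z_2)(z_3-z_4)$ and $(z_1-z_3)(z_2-z_4)$, so they are fixed by the Klein four-group. Hence $F$ is symmetric in all four variables, and it is a witness.

The remaining case rests on the following lemma.

\begin{Lemma}\label{lem.glue}\sl
Let $m\ge4$, and $G(y;z_3,\dots,z_m)\in S_{2d}\otimes Z_{m-2}$. Assume that
\begin{enumerate}
\item[(a)] $G(y;x,x,z_5,\dots)$ is symmetric in $x,y$;
\item[(b)] the $r$-th component of $G$ in $(y,z_3)$ vanishes whenever $r$ is a gap for $2$.
\end{enumerate}
Then $G=F(y,y,z_3,\dots,z_m)$ for some $F\in Z_m$.
\end{Lemma}
\demo Let $D_{ij}\subseteq(\PP^1)^m$ be the divisor $(z_i-z_j)^{2q+2}=0$, and $D=\sum D_{ij}$. Let $F_{ij}$ be the polar of $G$ with respect to $y$, written in the variables $z_i,z_j$, with the other $z$'s in the remaining places. We claim that the $F_{ij}|_{D_{ij}}$ come from a section of $\OO_D(d,\dots,d)$. Such a section is locally unique and $D$ is Cohen--Macaulay, so we may ignore a subset of codimension two in $D$. Up to symmetry, this leaves two cases.

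At points lying only on $D_{12}$ and $D_{34}$, take $F_{12}+F_{34}-F'$, where $F'$ is the polar of $G(y;x,x,\dots)$ in both $y$ and $x$. This works by (a) and the definition of $Z_{m-2}$. At points where only $z_1,z_2,z_3$ coincide, use (b). It says that $G$ is the restriction of an element of $Z_3\otimes S_d^{\otimes(m-3)}$, and this element agrees with $F_{12},F_{13},F_{23}$ on the respective divisors.

The section so obtained is symmetric. It therefore descends to a section of $\OO(d)$ on a hypersurface in $\Sym^m\PP^1=\PP^m$, namely $q+1$ times the discriminant. Line bundles on $\PP^m$ have no $H^1$, so it extends to $\PP^m$. This gives $F$. \qed

\medskip

Let $(q,d)=(2,28)$. Take $n=2$, $e=12$ and $E=28$ in (\ref{low}). A symmetric $K$ satisfying (\ref{low}) depends on the four parameters $c,k_{12},k_{13},k_{14}$, whereas (\ref{phi}) and (\ref{next}) impose three linear conditions. So there is a nonzero solution, and the lemma applies to $K(z_3-y,z_4-y)$. Hence $Z_4$ contains a copy of $S_{2d}$.

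Let $G\in S_{2d}\otimes Z_4$ be a nonzero invariant. Then $G(y;x,x,z_5,z_6)$ is an invariant in $S_{2d}\otimes S_{2d}\otimes\Sym^2S_d$. It involves only summands $S_{2d-4i}$ of $S_{2d}\otimes S_{2d}$. These have even index $d+2i$, so (a) holds.

The $r$-th component in (b) is an invariant in $S_{3d-2r}\otimes Z_3$. If $r\le d$ is a gap for $2$, then $r\le13$, and a primitive element of degree $r$ in $Z_3$ vanishes on the diagonals. It is then divisible by $\prod(z_i-z_j)^6$, and so is zero. Thus (b) holds.

The lemma now gives a nonzero $F\in Z_6$. It vanishes on the small diagonal because $G$ is an invariant. Theorem \ref{thm.higher} is proved. \qed

\section{The ideal of the Hessian}\label{sec.hessian}

In this section $q=1$. Theorem \ref{thm.main} follows at once from the next two propositions.

\begin{Proposition}\label{prop.exist}\sl
Let $d\ge5$ and $m\ge3$. If $d\ge4m-6$ or $d=4m-8$, then $Z_m$ contains a witness.
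\end{Proposition}

\begin{Proposition}\label{prop.upper}\sl
If $18\le d\le4m-7$ and $Z_m$ contains a witness, then $d=4m-8$.
\end{Proposition}

\subsection{Proof of Proposition \ref{prop.exist}}
We use the tensor product of two vertex algebras: that of the rank one lattice whose generator has square $4$, and the universal Virasoro algebra of central charge $c$. It has fields $h=\varphi'$, $e^{n\varphi}$ and $L$, where $L$ commutes with the others. With $v=z-w$,
\begin{gather*}
h(z)h(w)\sim\frac4{v^2},\qquad h(z)\,e^{n\varphi(w)}\sim\frac{4n}v\,e^{n\varphi(w)},\\
e^{n\varphi(z)}e^{n'\varphi(w)}=v^{4nn'}\no{e^{n\varphi(z)+n'\varphi(w)}},\qquad L(z)L(w)\sim\frac{c}{2v^4}+\frac{L(z)+L(w)}{v^2}.
\end{gather*}
Let $\langle m|$ be the functional dual to the state of $e^{m\varphi}$. For any field $\psi$, the matrix coefficient
\[ F=\langle m|\,\psi(z_1)\cdots\psi(z_m)\,|0\rangle \]
is the expansion of a symmetric rational function with poles at most on the diagonals. Its expansion along a diagonal is given by the operator product. For these facts and for Wick's theorem, see \cite[Ch.~3--5]{FB} and \cite{Kac}. We take
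\[ \psi=\no{Te^\varphi},\qquad T=L+A\,h^2+B\,h',\qquad A=\frac1{4d},\quad B=\frac{d+4}{4d}. \]

By Wick's theorem, $\psi(z)\psi(w)=v^4\no{\Xi\,e^{\varphi(z)+\varphi(w)}}$, where $\Xi$ is computed as follows. Since $16A-4B=-1$, contraction with the exponentials turns $T(z)$ and $T(w)$ into
\[ T(z)+\frac{8A\,h(z)}v-\frac1{v^2}\qquad\text{and}\qquad T(w)-\frac{8A\,h(w)}v-\frac1{v^2}, \]
and $\Xi$ is their operator product. Expand it about $y=(z+w)/2$; the result is even in $v$. The contributions to the coefficient of $v^{-2}$ are
\[ \begin{array}{ll}
-2T-64A^2h^2-8Ah'&\text{(no further contraction),}\\
2L&\text{($L$ against $L$),}\\
16A^2h^2+4Ah'&\text{(one contraction of $h$ or $h'$).}
\end{array} \]
Their sum is $-\frac{d+6}{2d^2}\,(h^2+d\,h')$. The coefficient of $v^{-4}$ is $c/2$ plus a constant depending only on $d$. Choose $c$ so that it equals $\nu=(2d-1)(d+6)/d^2$. Since $\varphi(z)+\varphi(w)=2\varphi(y)+v^2h'(y)/4+O(v^4)$, we get
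\begin{equation}\label{ope}
\psi(z)\psi(w)=\nu\Big(1-\frac{v^2}{8(2d-1)}\,\partial_y^2\Big)e^{2\varphi(y)}+O(v^4).
\end{equation}
There is no pole, so $F$ is a polynomial. The polar of $g\in S_{2d}$ is $g(y)-\frac{v^2}{8(2d-1)}g''(y)+O(v^4)$. Hence $F\in Z_m$, provided that $\deg_{z_1}F\le d$.

Put $N=m-1$, and let $z=z_1\to\infty$. The creation operators in $\psi(z)$ kill $\langle m|$. So the exponential contributes $z^{4N}(1+O(z^{-1}))$, while $L(z)$ is $O(z^{-4})$ and $h(z)$ acts as $4N/z+h_1/z^2+\cdots$. Thus $T(z)$ acts as
\[ \frac{4m-8-d}d\,\Big(\frac N{z^2}+\frac{h_1}{2z^3}\Big)+O(z^{-4}). \]
Therefore $\deg_{z_1}F\le4m-6$ always, and $\deg_{z_1}F\le4m-8$ if $d=4m-8$.

Finally, equate the variables in pairs, and let $\Delta=\prod_{i<j}(y_i-y_j)$. If $m=2l$, then (\ref{ope}) turns $F$ into $\nu^l\Delta^{16}$. If $m=2l+1$, it turns $F$ into
\[ \nu^l\Delta^{16}\prod_i(z-y_i)^8\,\bigg(A\Big(\sum_i\frac8{z-y_i}\Big)^2-B\sum_i\frac8{(z-y_i)^2}\bigg), \]
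which is nonzero since $64A-8B=2(4-d)/d$. Both expressions vanish when all the variables coincide. So $F$ is a witness. \qed

\subsection{Syzygies modulo $\F^3$}
Henceforth $d\ge18$. Let $\overline R$ be the quotient of $R/J_2$ by the coefficients of $f^3$. Then $\overline R_m^{\,*}$ consists of those $F\in Z_m$ which vanish whenever three variables coincide. Put
\[ \gamma=\frac{6(d-4)(d-8)}{(2d-1)(d+6)},\qquad\lambda_b=\frac{d+2-4b}{(b+1)(d+4-4b)} . \]
Define covariants $X_b$ of degree $b$ as follows. Let $X_1=f$ and $X_2=f^2$. Let $X_3$ be the $6$th component of $X_2(y)X_1(z)$, and let $X_4$ be $\gamma$ times the $16$th component of $X_2(y)X_2(z)$. For $b=2,3$, the order of $X_b$ is $b\,(d+8-4b)$.

\begin{Lemma}\label{lem.syz}\sl
Let $b,b'\in\{2,3\}$. The following statements hold in $\overline R[y,z]$.
\begin{enumerate}
\item[(i)] Modulo $(z-y)^{4b}$,
\[ X_b(y)X_1(z)\equiv(z-y)^{4b-2}\big(X_{b+1}(y)+\lambda_b\,(z-y)\,X_{b+1}'(y)\big). \]
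\item[(ii)] $X_b(y)X_{b'}(z)$ is divisible by $(z-y)^{4bb'}$.
\item[(iii)] The $25$th component of $X_2(y)X_3(z)$ is zero.
\end{enumerate}
\end{Lemma}
\demo Part (i) for $b=2$ follows from (\ref{CG}), because $1,\dots,5$ and $7$ are gaps for $2$. For the rest, we test against functionals $\Lambda$ on $\overline R$ whose polynomial $F$ is primitive.

\medskip\noindent{\bf Degree 4.}
Use \S\ref{sec.setup} with $n=2$, $e=6$ and $c=0$. We have $k_7=-(E-6)\lambda_2k_6$, and
\[ \Lambda(X_3(y)X_1(z))=k_6\,(z-y)^{E-6},\quad\Lambda(X_2(y)X_2(z))=K(1,1)\,(z-y)^E. \]
Suppose $K\ne0$. Then $E\ge15$ by Lemma \ref{lem.pair}. If $E$ is odd, then $K(1,1)=0$, so $K$ is divisible by $(zx)^6(z-x)^4(z+x)$. This excludes $E=15$. For $E=17$ it gives $k_7=-3k_6\ne0$, so $11\lambda_2=3$ and $d=15$, which is excluded. For $E=16$, equation (\ref{hess}) reads
\[ (2d-1)(4k_6+k_7)=4(d-8)\,K(1,1), \]
that is, $k_6=\gamma\,K(1,1)$. This proves (ii) for $b=b'=2$. It also shows that the components of $X_3(y)X_1(z)$ of index $0,\dots,9,11$ vanish, and that the $10$th is $X_4$. Hence (i) holds for $b=3$.

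\medskip\noindent{\bf Degree 5.}
We can now write
\[ \Lambda(X_2(y)X_2(y')X_1(z))=(y-y')^{16}(z-y)^6(z-y')^6\,P(y,y',z), \]
where $P$ is primitive, say of degree $p$, and symmetric in $y,y'$. With $\beta=P(1,0,1)$, part (i) gives
\begin{equation}\label{five}
\begin{gathered}
\Lambda(X_3(y)X_2(y'))=\beta\,(y-y')^{22+p},\\
6\beta+\partial_zP(1,0,1)=(22+p)\,\lambda_2\,\beta .
\end{gathered}
\end{equation}
We must show that $\beta=0$ for $p=0,1,3$. Suppose $\beta=1$. If $p=0$, then (\ref{five}) gives $d=15$. If $p=1$, then $P=2z-y-y'$, and (\ref{five}) gives $d=-42$. If $p=3$, then
\[ P=(2z-y-y')\big(\eta\,(z-y)(z-y')+(y-y')^2\big), \]
and (\ref{five}) gives $\eta=\frac{d-54}{3(d-4)}$. In this case consider
\[ \Lambda(X_3(0)X_1(z)X_1(x))=\sum_{i=10}^{15}u_i\,z^ix^{25-i}\ \in Z_2 . \]
Since $\Lambda(X_4(y)X_1(x))=2\gamma\eta\,(x-y)^{15}$, part (i) gives $u_{10}=2\gamma\eta$ and $u_{11}=-15\lambda_3u_{10}$. Moreover $\sum u_i=-1$ by (\ref{five}). Now (\ref{hess}) reads $(2d-1)(3u_{10}+u_{11})=-3(d-13)$, which simplifies to
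\[ (d-18)(d-54)=(d-13)(d+6). \]
Thus $13d=210$, which is absurd. This proves (iii), and (ii) for $b\ne b'$.

\medskip\noindent{\bf Degree 6.}
Write
\[ \Lambda(X_3(x)X_2(y)X_1(z))=(x-y)^{24}(z-x)^{10}(z-y)^6\,P(x,y,z). \]
Then $(x-y)^{30}P(x,y,x)=\Lambda(X_4(x)X_2(y))$, which is divisible by $(x-y)^{32}$. So $P(y,y,y)=0$, and $\Lambda(X_3(x)X_3(y))=(x-y)^{34}P(x,y,y)$ is divisible by $(x-y)^{35}$. Being symmetric, it is divisible by $(x-y)^{36}$. \qed

\medskip

Part (iii) will be used through the following lemma.

\begin{Lemma}\label{lem.theta}\sl
Let $b_1,\dots,b_l\in\{2,3\}$, with both values occurring. Let $P(t_1,\dots,t_l)$ be primitive, of degree $\le b_i$ in $t_i$, and symmetric in variables with equal $b_i$. Suppose that $(b_j\partial_i-b_i\partial_j)P=0$ on $t_i=t_j$ whenever $b_i\ne b_j$. Then $P$ is a scalar multiple of
\[ 1\qquad\text{or}\qquad\sum_{i<j}b_ib_j\,(t_i-t_j)^2 . \]
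\end{Lemma}
\demo Let $2$ and $3$ occur $r$ and $s$ times respectively. Let $u=\sum u_iz^i$ be a generic quadratic and $w=\sum w_iz^i$ a generic cubic. Divide $\CC[u_i,w_j]$ by the four coefficients of $2uw'-3u'w$, and let $\mathcal N$ be the part of bidegree $(r,s)$ of the quotient. The hypotheses say that $P$ is a primitive element of $\mathcal N^*$.

The four equations define a scheme $Y\subseteq\PP^2\times\PP^3$. It is supported on the curve of pairs $(\ell^2,\ell^3)$ with $\ell$ linear, so it is a complete intersection. Since $r,s\ge1$, we have $H^{j-1}(\OO(r-j,s-j))=0$ for $j=2,3,4$. By the Koszul complex, $\mathcal N$ embeds in $H^0(\OO_Y(r,s))$.

Each summand $S_{2r+3s-2p}$ of $\mathcal N$ contains a seminvariant of weight $p$, where $u_i,w_i$ have weight $i$. As $Y$ is irreducible without embedded points, a seminvariant is determined by its restriction to the slice $u_0=w_0=1$, $u_1=0$. On this slice the equations become
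\[ w_1=w_3=0,\qquad2w_2=3u_2,\qquad u_2^2=0 . \]
So only $p=0,2$ occur, each at most once. The two displayed polynomials satisfy the hypotheses, and the lemma follows. \qed

\subsection{Proof of Proposition \ref{prop.upper}}
Note that $m\ge7$. Let $F$ be a witness of type $(n_1,\dots,n_k)$.

\medskip\noindent{\bf Case I: $n_k\ge3$.}
By (\ref{peel}), $\sum_{i<k}(\eps_{n_i}-4n_i)\le4n_k-7$. Now $\eps_n-4n$ equals $0$ for $n=3$, equals $6$ for $n=4$, and exceeds $4n$ for $n\ge5$. So the type is $(4,4)$ or $(3,\dots,3)$. In the first case $22\le d\le25$, and Lemmas \ref{lem.blocks} and \ref{lem.small} give $d=24=4m-8$.

In the second case $k\ge3$ and $d\ge24$. We claim that if $G\in Z_6$ vanishes whenever four variables coincide, then $(z-y)^{44}$ divides $G(y^{\times3},z^{\times3})$. We may take $G$ primitive with $G(0,0,0,z_1,z_2,z_3)\ne0$. In each monomial of this polynomial, every exponent is at least $12$. By Lemma \ref{lem.pair}, any two exponents add up to at least $27$. Let $i$ be the least exponent which occurs. If $i\ge15$, then $\deg G\ge45$. Otherwise apply Lemma \ref{lem.two} to the coefficient of $z_1^i$, with $e=\max(i,27-i)$. It gives $\deg G\ge i+2e+2\ge43$. The claim follows, since $G(y^{\times3},z^{\times3})$ is symmetric.

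Applied to $F_{[k]}$, the claim gives $3d\ge44(k-1)$. This contradicts $d\le12k-7$.

\medskip\noindent{\bf Case II: $n_k\le2$.}
Let $n_1,\dots,n_g$ be the parts which are $\ge3$ (possibly $g=0$). Give $y_1,\dots,y_g$ general values in $F_{[g]}$. The result is a nonzero functional $\Lambda$ on $\overline R_{m'}$, where $m'=m-n_1-\dots-n_g$. For $b_i\in\{1,2,3\}$ with $\sum b_i=m'$, define the {\sl bracket}
\[ \br{b_1,\dots,b_l}=\frac{\Lambda\big(X_{b_1}(t_1)\cdots X_{b_l}(t_l)\big)}{\prod_{i<j}(t_i-t_j)^{4b_ib_j}\ \prod_{i}\prod_{j\le g}(t_i-y_j)^{4b_in_j}} . \]
It has no pole at $t_i=y_j$, since $\eps_n\ge4n$ for $n\ge3$. By Lemma \ref{lem.syz}(ii), it can have a pole at $t_i=t_j$ only if $b_i$ or $b_j$ is $1$. By Lemma \ref{lem.syz}(i) and the definition of $Z_m$, that pole is absent if the bracket obtained by the corresponding replacement
\[ (1,1)\to(2),\qquad(2,1)\to(3),\qquad(3,1)\to(2,2) \]
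is zero. As $t_i\to\infty$, the bracket is
\begin{equation}\label{growth}
O\big(t_i^{\,d-4m+4}\big)\ \text{ if }b_i=1,\qquad O\big(t_i^{\,b_i(d-4m+8)}\big)\ \text{ if }b_i=2,3 .
\end{equation}

Choose a nonzero bracket with as few $1$s as possible. Each replacement lowers the number of $1$s, so this bracket is a polynomial. By (\ref{growth}) it contains no $1$, and $d\ge4m-8$. It remains to exclude $d=4m-7$.

\subsection{}
Assume $d=4m-7$, so that $d\ge21$. Call a bracket {\sl reduced} if it contains no $1$. A reduced bracket is a polynomial of degree $\le b_i$ in $t_i$. If $b_i=1$, then the bracket is $O(t_i^{-3})$. Hence it is zero if, as a function of $t_i$, it has at most one pole, of order $\le2$.

If $\br{3,\dots,3}\ne0$, then $\br{3,\dots,3,2,1}\ne0$. By the last remark, the latter must have a pole of the kind $(3,1)$. So in any event there is a nonzero reduced bracket with $b_1=2$. If $g\ge1$, then it is divisible by $(t_1-y_1)^3$. This follows from Lemma \ref{lem.pair} when $n_1=3$, and from $\eps_{n_1}\ge4n_1+6$ when $n_1\ge4$. As its degree in $t_1$ is at most $2$, we conclude that $g=0$.

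Thus $\overline R_m\ne0$, and we may start afresh with a nonzero primitive $F\in\overline R_m^{\,*}$. Its reduced brackets are primitive, all of the same degree $p=\deg F-2m(m-2)$.

Some nonzero reduced bracket contains both a $2$ and a $3$. Otherwise we would have $\br{2,\dots,2}\ne0$, with at least four entries, and $\br{3,3,2,\dots,2}=0$. Then $\br{3,2,\dots,2,1}$ has at most one double pole in its last variable, so it is zero. By Lemma \ref{lem.syz}(i), $\br{2,\dots,2}$ then vanishes on every diagonal. This is impossible for a polynomial of degree $\le2$ in each variable.

By Lemma \ref{lem.syz}(iii) and (\ref{CG}), the operator $3\partial_y-2\partial_z$ kills the quotient $X_2(y)X_3(z)/(z-y)^{24}$ on $y=z$. It also kills $(y-t)^{8b}(z-t)^{12b}$ there. So Lemma \ref{lem.theta} applies, and $p\in\{0,2\}$. Every reduced bracket is then a scalar multiple of
\[ \Theta=1\quad(p=0),\qquad\text{or}\qquad\Theta=\sum_{i<j}b_ib_j(t_i-t_j)^2\quad(p=2). \]
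(When all the $b_i$ are equal, this follows from symmetry.)

\subsection{}
Take a nonzero reduced bracket containing both values, and replace one $3$ by $2$. We get a list $b_1,\dots,b_l$ with $l\ge3$ and $\sum b_i=N$, where $N=m-1$ and $d=4N-3$. As a function of its last variable $z$,
\[ \br{b_1,\dots,b_l,1}=\sum_i\Big(\frac{P_i}{(z-t_i)^2}+\frac{Q_i}{z-t_i}\Big). \]
Let $\Theta_i$ denote $\Theta$ with $b_i$ replaced by $b_i+1$. Lemma \ref{lem.syz}(i) gives
\begin{align*}
P_i&=c_{b_i}\,b_i\,(d+4-4b_i)\,\Theta_i,\\
Q_i&=\lambda_{b_i}\partial_iP_i+4\big((b_i+1)\lambda_{b_i}-1\big)P_i\sum_{j\ne i}\frac{b_j}{t_i-t_j}\\
&=c_{b_i}\,b_i\Big(\frac{d+2-4b_i}{b_i+1}\,\partial_i\Theta_i-8\,\Theta_i\sum_{j\ne i}\frac{b_j}{t_i-t_j}\Big),
\end{align*}
for some constants $c_2\ne0$ and $c_3$. Since the bracket is $O(z^{-3})$,
\[ \sum Q_i=0,\qquad\Sigma:=\sum(P_i+t_iQ_i)=0 . \]
On $t_i=t_j$ we have $\Theta_i=\Theta_j\ne0$, because $l\ge3$. The residue of $\sum Q_i$ along $t_i=t_j$ therefore shows that $c_{b_i}=c_{b_j}$. So we may take all these constants to be $1$.

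If $p=0$, then
\[ \Sigma=\sum_ib_i(d+4-4b_i)-8\sum_{i<j}b_ib_j=N(d+4-4N)=N\ne0 . \]
If $p=2$, evaluate at a point where $\sum b_it_i=0$ and $\sum b_it_i^2=1$. There $\Theta_i=m+Nt_i^2$ and $\partial_i\Theta_i=2N(b_i+1)t_i$, and moreover
\[ \sum_{i<j}b_ib_j\,(t_i^2+t_it_j+t_j^2)=N-\tfrac32\sum_ib_i^2t_i^2 . \]
The terms in $\sum b_i^2t_i^2$ cancel, and we are left with
\[ \Sigma=mN+N(3d+8-8N)=5N^2\ne0 . \]
This contradiction completes the proof of Proposition \ref{prop.upper}, and of Theorem \ref{thm.main}. \qed

\section{The remaining gaps}\label{sec.small}

\subsection{}
We now prove Lemma \ref{lem.small}. Suppose that it fails, and use \S\ref{sec.setup} with $E=d$ and $c\ne0$. Write $a=n+1$. Then $(a,e)=(3,6q)$ if $q\ge2$, and $(a,e)=(4,12)$ if $q=1$. Both (\ref{low}) and (\ref{next}) hold, with
\[ \tau_i=(-1)^i\binom di^2\Big/\binom{ad}i . \]
The polar of $y^d$ is proportional to $\sum\binom di^2z^ix^{d-i}$. So there is a constant $\sigma$ such that
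\begin{equation}\label{div}
(z-1)^{2q+2}\quad\text{divides}\quad\sum_i\Big(k_i-\sigma\binom di^2\Big)z^i ,
\end{equation}
and $\sigma=0$ if $a=3$ and $d$ is odd. These are homogeneous linear equations over $\mathbf Q$, so we may assume that $c,\sigma,k_i$ are rational. The values of $d$ to be excluded are the following.
\[ \begin{array}{c|ccccc}
q&1&2&3&4&5\\ \hline
d&22,23,25&22,\dots,27,29&34,\dots,39&46,\dots,49&58,59
\end{array} \]

\subsection{}
Three pairs $(q,d)$ are treated directly, with $c=1$.

For $(1,23)$, equation (\ref{next}) says that $|\tau_{10}|+|\tau_{13}|=\frac{121}{68}(|\tau_{11}|+|\tau_{12}|)$. This is false, since $|\tau_{10}|>5|\tau_{11}|$ and $|\tau_{11}|>|\tau_{12}|$.

By (\ref{kappa}), $2^{-\delta}4^{-j}\kappa_j-k_{M-j}$ is an integral combination of the $k_i$ with $i<M-j$. For $(2,27)$ we have $M=13$, and $\tau_{11}$ is the first $\tau_i$ with $71$ in its denominator. So $\kappa_2\ne0$, although $\kappa_0=0$. This contradicts (\ref{phi}).

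For $(3,38)$ we have $M=19$. The $7$-adic valuation of $\tau_i$ is $\ge-1$ for $i\le16$, and $-2$ for $i=17$. So $\kappa_2$ has smaller valuation than $\kappa_3$. But $\phi_3/\phi_2=578/213$ is a $7$-adic unit, which again contradicts (\ref{phi}).

\subsection{}
In all other cases, let $p$ be the largest prime such that $p\le d$ and $p\ne d-1$, and put $r=d-p$. By inspection, $r\le5$, $p\ge19$, and both $ar$ and $e+1$ are less than $p$. Scale $c,\sigma,k_i$ to be $p$-integral and not all divisible by $p$. We will show that they all vanish modulo $p$.

We have $\tau_i\equiv(-1)^i\binom ri^2/\binom{ar}i$ for $i\le r$. For $r<i<p$ we have $\tau_i\equiv0$, since $p$ divides $\binom di$ and $p^2$ does not divide $\binom{ad}i$. In characteristic $p$ we may replace $z^p$ by $1$ in (\ref{div}). Hence $(z-1)^{2q+2}$ divides
\begin{equation}\label{modp}
\sum_{i=0}^r\binom ri^2(c\,\theta_i-2\sigma)\,z^i+\sum_{i=e}^{d-e}k_i\,z^i,\qquad\theta_i=\frac{(-1)^i}{\binom{ar}i}+\frac{(-1)^{r-i}}{\binom{ar}{r-i}} .
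\end{equation}

We claim that this polynomial is zero modulo $p$. Its degree is less than $p$, so by Vandermonde's determinant the claim holds if there are at most $2q+2$ terms. That is so except in the four cases tabulated below, where $e=12$ and there are $2q+3$ terms.

In those cases, if (\ref{modp}) is nonzero, then its coefficient of $z^i$ is a fixed nonzero multiple of $1/\prod_{j\ne i}(i-j)$, where $j$ runs over the exponents in (\ref{modp}). In particular $k_{12}\not\equiv0$. The ratio $k_{13}/k_{12}$ is then given by this formula for $d=26,29$, and by (\ref{low}) and symmetry for $d=24,25$. Each time it disagrees with (\ref{next}).
\[ \begin{array}{c|cccc}
(q,d)&(1,25)&(2,24)&(2,26)&(2,29)\\ \hline
p&23&19&23&29\\[2pt]
k_{13}/k_{12}&1&0&-\frac{18}{13}\equiv11&-\frac{60}{13}\equiv11\\[4pt]
\text{value from (\ref{next})}&-\frac{169}{76}\equiv12&-3&-\frac{98}{27}\equiv10&-\frac{289}{63}\equiv6
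\end{array} \]
This proves the claim.

Thus $k_i\equiv0$ for $e\le i\le d-e$, and $c\,\theta_i\equiv2\sigma$ for $i\le r$. If $a=3$ and $d$ is odd, then $\sigma=0$ and $\theta_{r/2}\not\equiv0$, so $c\equiv0$. Otherwise $(a,r)$ is one of $(3,3),(3,5),(4,2),(4,3)$, and $\theta_0-\theta_1$ is respectively
\[ \frac{15}{14},\qquad\frac{3200}{3003},\qquad\frac97,\qquad\frac{117}{110}. \]
These are units modulo $p$, so $c\equiv\sigma\equiv0$. By (\ref{low}), all the $k_i$ now vanish modulo $p$, a contradiction. \qed

\end{document}
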